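\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Logarithmic cycle weights]{A short proof of the asymptotics for permutations with logarithmic cycle weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robles and Zeindler based their study of random permutations with cycle weights of order $\log^k m$ on an asymptotic formula for the coefficients of $\exp(vg(t))$, where $g$ behaves like a polynomial in $\log(1-t)$. We prove this formula in about a page, under the same hypotheses and with the relative error improved from $O(\log^{-k/2}n)$ to $O(\log^{-k}n)$. One elementary inequality bounds the integrand on the whole saddle point circle, so the contour is neither deformed nor divided. The same bound gives short proofs of their limit theorems. It extends the limit shape to all $k\ge1$, corrects a sign in the covariance of the fluctuations, and leads to the exact range of Poisson approximation in total variation.
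\end{abstract}

\keywords{random permutations, cycle weights, saddle point method, limit shape, total variation distance}
\subjclass{05A16, 60C05, 60F05, 60F17}
\maketitle

\section{Introduction}

Write $\Sn$ for the group of permutations of $\{1,\dots,n\}$, and $C_m=C_m(\sigma)$ for the number of cycles of length $m$ of $\sigma\in\Sn$. We are concerned with the following model.

\begin{definition}
Given weights $\theta_m\ge0$, $m\ge1$, put
\[
 h_n:=\frac1{n!}\sum_{\sigma\in\Sn}\prod_{m=1}^n\theta_m^{C_m},
 \qquad
 \Pb[\sigma]:=\frac1{n!\,h_n}\prod_{m=1}^n\theta_m^{C_m}.
\]
Here $h_0:=1$, and $\Pb$ is defined whenever $h_n>0$.
\end{definition}

Constant weights give the Ewens measure, under which a typical cycle has length of order $n$. More general weights arose in work on the Bose gas; see \cite{BUV,EU}. For $\theta_m=m^\gamma$ with $\gamma>0$, the typical length drops to $n^{1/(1+\gamma)}$ \cite{EU}. In that case the limit shape was found in \cite{CZ} and the range of Poisson approximation in \cite{SZ}.

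Robles and Zeindler \cite{RZ} treated the intermediate case $\theta_m=\log^km$, together with all weights whose generating function $g$ has the same type of singularity. Their central result, from which the others are derived, is an asymptotic formula for the coefficients of $\exp(vg(t))$ \cite[Theorem~2.5]{RZ}. Closely related coefficients, for $g$ of the type $(-\log(1-t))^\beta$ with $\beta\ge2$, had been estimated with the saddle point method by Gao, Laferri\`ere and Panario \cite{GLP}, who extended work of Wright \cite{Wr}.

Our purpose is to give a simpler proof of that formula, stated below as Theorem~\ref{thm:main}. The proof in \cite{RZ} moves Cauchy's contour onto a small arc and two pieces of the unit circle. It then chooses a cut-off around the saddle point, estimates four kinds of range separately, and uses an auxiliary lemma on integrals of exponentials of polynomials. We stay on the circle through the saddle point and show that the normalised integrand is
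\begin{equation}\label{eq:idea}
 O\bigl((1+y^2)^{-c\log^kn}\bigr)
\end{equation}
everywhere on it, where $y$ is the rescaled angle. The integrand can then be compared with a Gaussian in a single step. The complete proof is Section~\ref{sec:main}, and it uses only Cauchy's and Taylor's formulas.

The remaining sections show that \eqref{eq:idea} also gives the probabilistic results of \cite{RZ}. Section~\ref{sec:cycles} treats the small cycles, the number of cycles and the typical cycle length. Section~\ref{sec:shape} treats the limit shape and its fluctuations. There the condition $k\ge3$ of \cite{RZ} is not needed, and one term of the covariance has the opposite sign. In Section~\ref{sec:tv} we show that $C_1,\dots,C_b$ are close in total variation to their Poisson limits if and only if $b=o(n/\log^{3k/2}n)$.

The general method is classical. That an $L^1$ estimate for the integrand can replace Hayman's pointwise conditions \cite{Hay} is the principle behind local limit theorems, and behind B\'aez-Duarte's strongly Gaussian power series \cite{BD,CFFM}. Comparing two exponentials under a common majorant is a standard step in the proof of the Berry--Esseen theorem \cite[Chapter~V]{Pe}. The simplification here comes from the observation that the hypotheses of \cite{RZ} supply such a majorant on the entire circle.

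\section{Generating functions and coefficient asymptotics}

We fix the hypotheses in Section~\ref{sec:gf} and prove the main theorem in Section~\ref{sec:main}. Section~\ref{sec:avg} restates its proof in the form used afterwards.

\subsection{Generating functions}\label{sec:gf}

The coefficient of $t^n$ in $f$ is denoted by $[t^n]f$. We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ if $X\ll Y\ll X$. Logarithms are principal, and $n$ is always large. Put
\[
 g(t):=\sum_{m\ge1}\frac{\theta_m}{m}t^m,\qquad G(w):=g(e^{-w}).
\]
Since $n!/\prod_m m^{a_m}a_m!$ permutations have the cycle counts $(a_m)$, we have P\'olya's identity
\begin{equation}\label{eq:polya}
 h_n\,\E\Bigl[\prod_m z_m^{C_m}\Bigr]=[t^n]\exp\Bigl(\sum_{m\ge1}z_m\frac{\theta_m}{m}t^m\Bigr).
\end{equation}
In particular $h_n=[t^n]e^{g(t)}$. Throughout the paper we work under the hypotheses of \cite[Theorem~2.5]{RZ}.

\begin{assumption}\label{ass}
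The series $g$ has radius of convergence $1$ and extends continuously to $\{|t|\le1,\ t\ne1\}$. For some $k\ge1$ and some real polynomial $P$ with leading term $x^{k+1}/(k+1)$, we have $G(w)=P(-\log w)+O(|w|)$ as $w\to0$ with $\Re w\ge0$.
\end{assumption}

By continuity and compactness, the estimate extends away from $0$:
\begin{equation}\label{eq:G}
 G(w)=P(-\log w)+O(|w|)\qquad(0<\Re w\le1,\ |\Im w|\le\pi).
\end{equation}

\begin{remark}
The weights $\theta_m=\log^km$ satisfy Assumption~\ref{ass}. Indeed, for $0<|a|<1$, $\Re w>0$ and $|w|<2\pi$ one has \cite[(25.12.12)]{DLMF}
\[
 \sum_{m\ge1}m^{a-1}e^{-mw}=\Gamma(a)w^{-a}+\zeta(1-a)+\sum_{j\ge1}\zeta(1-a-j)\frac{(-w)^j}{j!}.
\]
The poles of the first two terms at $a=0$ cancel. Differentiating $k$ times at $a=0$, we get from these two terms a polynomial $P(-\log w)$ of the required form. The series gives a function that is holomorphic in $|w|<2\pi$ and vanishes at $0$.
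\end{remark}

\subsection{The coefficient theorem}\label{sec:main}

Fix $0<v_1<v_2<\infty$. All estimates in this subsection are uniform in $v\in[v_1,v_2]$. The function $e^xP'(x)$ is bounded on every left half-line and eventually increases strictly to infinity. So for large $n$ the equation
\begin{equation}\label{eq:saddle}
 vP'(r)=ne^{-r}
\end{equation}
has exactly one real solution $r$. Taking logarithms shows that $r\sim\log n$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, and with $r$ as in \eqref{eq:saddle},
\[
 [t^n]\exp\bigl(vg(t)\bigr)
 =\frac{\exp\bigl(vP(r)+ne^{-r}\bigr)}{e^r\sqrt{2\pi\bigl(vP''(r)+ne^{-r}\bigr)}}
 \Bigl(1+O\bigl(\log^{-k}n\bigr)\Bigr)
\]
uniformly for $v\in[v_1,v_2]$.
\end{theorem}

In \cite{RZ} this is proved with the error $O(\log^{-k/2}n)$, uniformly when $v_1\ge1$. Our proof rests on an inequality for the function
\[
 F(y):=P\bigl(r-\log(1+iy)\bigr)-P(r).
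\]

\begin{lemma}\label{lem:key}
There is $c>0$ such that, for large $r$ and all real $y$ with $|y|\le\pi e^r$,
\[
 \Re F(y)\le-c\,r^k\log(1+y^2).
\]
\end{lemma}

\begin{proof}
Write $\log(1+iy)=u+i\varphi$. Then $0\le u\le r+2$ and $u=-\log\cos\varphi\ge\varphi^2/2$. In the Taylor expansion of $P(r-u-i\varphi)$ in $\varphi$ the linear term is imaginary, and $P''(z)\ll r^{k-1}$ for $|z|\le2r$. Hence
\[
 \Re F(y)=-\int_{r-u}^rP'(x)\,dx+O(r^{k-1}u).
\]
The polynomial $P'$ is bounded below on $[-2,\infty)$. It is at least $(r/3)^k$ on the upper third of $[r-u,r]$, which lies in $[r/2,r]$. So $\Re F(y)\le-\bigl(3^{-k-1}r^k-O(r^{k-1})\bigr)u$, and $u=\frac12\log(1+y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s:=e^{-r}$ and $B:=vP''(r)+ns\sim vr^k$. Cauchy's formula on the circle $t=e^{-s(1+iy)}$, $|y|\le\pi/s$, gives
\begin{equation}\label{eq:cauchy}
 [t^n]e^{vg(t)}=\frac{s\,e^{vP(r)+ns}}{2\pi}\int_{-\pi/s}^{\pi/s}e^{\Phi(y)}\,dy,
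\end{equation}
where, by \eqref{eq:G} and \eqref{eq:saddle},
\[
 \Phi(y):=vG(s+isy)-vP(r)+insy=v\bigl(F(y)+iP'(r)y\bigr)+O(s+s|y|).
\]
We must show that the integral equals $\sqrt{2\pi/B}+O(r^{-3k/2})$. It is real, so we may replace $e^\Phi$ by its real part. The next three estimates hold on the whole range $|y|\le\pi/s$.

Since $s+s|y|$ is bounded, Lemma~\ref{lem:key} and Bernoulli's inequality give
\begin{equation}\label{eq:major}
 |e^{\Phi(y)}|\ll(1+y^2)^{-cvr^k}\ll(1+r^ky^2)^{-4}.
\end{equation}
The Gaussian $e^{-By^2/2}$ also satisfies the last bound.

Next, $F(0)=0$, $F'(0)=-iP'(r)$ and
\[
 F''(y)=-\frac{(P'+P'')\bigl(r-\log(1+iy)\bigr)}{(1+iy)^2}.
\]
Thus $vF''(0)=-B$, and $F'''$ and $F^{(4)}$ are $O(r^k)$. As $\Re F$ is even and $\Im F$ is odd, Taylor's formula yields
\begin{equation}\label{eq:taylor}
 \Re\Phi(y)=-\tfrac12By^2+O(r^ky^4+s),\qquad \Im\Phi(y)=O(r^k|y|^3+s).
\end{equation}
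(The term $s|y|$ is absorbed because $|y|\le1+|y|^j$ for $j\ge1$.)

For real $\alpha,\beta,\gamma$ we have $|e^\alpha\cos\beta-e^\gamma|\le(|\alpha-\gamma|+\beta^2)\max(e^\alpha,e^\gamma)$. With \eqref{eq:major} and \eqref{eq:taylor} this gives
\[
 \bigl|\Re e^{\Phi(y)}-e^{-By^2/2}\bigr|\ll\frac{r^ky^4+r^{2k}y^6+s}{(1+r^ky^2)^4}.
\]
The substitution $x=r^{k/2}y$ shows that the right side has integral $O(r^{-3k/2})$ over $\R$. The Gaussian has integral $\sqrt{2\pi/B}+O(s)$ over $|y|\le\pi/s$. This proves the theorem.
\end{proof}

\subsection{Averages over $\Sn$}\label{sec:avg}

From now on $r$, $s$ and $\Phi$ refer to $v=1$, unless stated otherwise. We set
\[
 \lambda:=ns=P'(r)=r^k\bigl(1+O(1/r)\bigr),\qquad
 t_\xi:=e^{-s(1+i\xi/\sqrt\lambda)},\qquad
 \mu_m:=\frac{\theta_m}{m}e^{-sm}.
\]
For $f$ holomorphic in the unit disc, let $\langle f\rangle:=h_n^{-1}[t^n]f(t)e^{g(t)}$. For bounded $(z_m)$, identity \eqref{eq:polya} then reads
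\begin{equation}\label{eq:polya2}
 \E\Bigl[\prod_mz_m^{C_m}\Bigr]=\Bigl\langle\exp\sum_m(z_m-1)\frac{\theta_m}{m}t^m\Bigr\rangle.
\end{equation}
Let $p_n(\xi)$ equal $e^{\Phi(\xi/\sqrt\lambda)}$ for $|\xi|\le\pi\sqrt\lambda/s$ and $0$ elsewhere, normalised so that $\int p_n=1$.

\begin{corollary}\label{cor}
We have $\langle f\rangle=\int f(t_\xi)p_n(\xi)\,d\xi$. Moreover $p_n(\xi)\to e^{-\xi^2/2}/\sqrt{2\pi}$ for every $\xi$, and for some $c_0>0$
\begin{equation}\label{eq:pn}
 |p_n(\xi)|\ll e^{-c_0\min(\xi^2,\lambda)}(1+\xi^2)^{-4}.
\end{equation}
\end{corollary}

\begin{proof}
The identity is Cauchy's formula, as in \eqref{eq:cauchy}. By Theorem~\ref{thm:main} the normalising constant tends to $\sqrt{2\pi}$, so the limit follows from \eqref{eq:taylor}. By \eqref{eq:major}, $|p_n(\xi)|\ll(1+\xi^2/\lambda)^{-2c'\lambda}$ for some $c'>0$. Finally $(1+\xi^2/\lambda)^{-c'\lambda}$ is both $O((1+\xi^2)^{-4})$ and at most $2^{-c'\min(\xi^2,\lambda)}$.
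\end{proof}

\section{Statistics of the cycles}\label{sec:cycles}

Theorems~\ref{thm:poisson}, \ref{thm:K} and~\ref{thm:L} below are Theorems~3.1, 3.2 and~3.6 of \cite{RZ}. The last of them is obtained without the additional hypothesis made there on the derivatives of $g$.

\subsection{The weights on average}

We need no information on individual weights, only the following Tauberian estimate. In it, $s$ is a free parameter.

\begin{lemma}\label{lem:nu}
For small $s>0$ and $r=-\log s$, let $\nu:=\frac{s}{P'(r)}\sum_m\theta_me^{-sm}\delta_{sm}$. Then $\nu([x,\infty))=e^{-x}+O(1/r)$ uniformly in $x\ge0$.
\end{lemma}

\begin{proof}
Put $R(w):=G(w)-P(-\log w)$. Then
\[
 \hat\nu(y):=\int e^{-iyu}\,d\nu(u)=\frac{P'(r-\log(1+iy))}{(1+iy)P'(r)}+\rho(y),
 \qquad \rho(y):=-\frac{sR'(s+isy)}{P'(r)}.
\]
Let $|y|\le r$. By \eqref{eq:G} and Cauchy's estimates on discs of radius $s/2$, both $\rho(y)$ and $\rho'(y)$ are $O(s)$. Hence $\hat\nu(0)=1+O(s)$ and
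\[
 \Delta(y):=\Bigl|\hat\nu(y)-\frac{\hat\nu(0)}{1+iy}\Bigr|\ll\frac{|\log(1+iy)|}{r|1+iy|}+s|y|.
\]
The measures $\nu$ and $\hat\nu(0)e^{-u}du$ on $[0,\infty)$ have equal mass, and the second has bounded density. By Esseen's smoothing inequality \cite[Chapter~V, \S1]{Pe}, their distribution functions differ by $O\bigl(r^{-1}+\int_{-r}^r\Delta(y)|y|^{-1}dy\bigr)$. This is $O(1/r)$.
\end{proof}

When $s$ is the saddle point, we have $\nu(\{sm\})=\theta_me^{-sm}/n=sm\mu_m/\lambda$.

\subsection{Small cycles}

Let $Y_1,Y_2,\dots$ be independent Poisson variables with $\E Y_m=\theta_m/m$.

\begin{theorem}\label{thm:poisson}
For fixed $b$, the vector $(C_1,\dots,C_b)$ converges in law to $(Y_1,\dots,Y_b)$.
\end{theorem}

\begin{proof}
The function $f(t)=\exp\sum_{m\le b}(z_m-1)\theta_mt^m/m$ is entire, and $t_\xi\to1$. By Corollary~\ref{cor} and dominated convergence, $\langle f\rangle\to f(1)=\E\prod_{m\le b}z_m^{Y_m}$. Now use \eqref{eq:polya2}.
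\end{proof}

\subsection{The number of cycles}

\begin{theorem}\label{thm:K}
Let $K_n:=\sum_mC_m$ and $\sigma_n^2:=\log^{k+1}n/(k+1)$. Then $\E K_n\sim\sigma_n^2$, and $(K_n-\E K_n)/\sigma_n$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

\begin{proof}
For $v\in[\frac12,2]$ let $r_v$ solve \eqref{eq:saddle}, and put $\Lambda(v):=vP(r_v)+ne^{-r_v}$. The function $x+\log P'(x)$ eventually has derivative at least $1$, so $|r_v-r|\le|\log v|$. By \eqref{eq:saddle}, $\Lambda'(v)=P(r_v)=P(r)+O(r^k|v-1|)$. If $v\to1$, then \eqref{eq:polya} and Theorem~\ref{thm:main} give
\[
 \log\E v^{K_n}=\Lambda(v)-\Lambda(1)+o(1)=(v-1)P(r)+O\bigl(r^k(v-1)^2\bigr)+o(1).
\]
Take $v=\exp(\tau/\sqrt{P(r)})$ with $\tau\in\R$ fixed. We find that the moment generating function of $(K_n-P(r))/\sqrt{P(r)}$ tends to $e^{\tau^2/2}$. This implies convergence in law and of the means. It remains to note that $P(r)\sim\sigma_n^2$.
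\end{proof}

\subsection{Cycles in lexicographic order}

List the cycles in increasing order of their least elements, and let $L_1,L_2,\dots$ be their lengths. Put $L_j=\infty$ if there are fewer than $j$ cycles.

\begin{theorem}\label{thm:L}
For fixed $b$, the vector $\frac{r^k}{n}(L_1,\dots,L_b)$ converges in law to a vector of independent exponential variables with mean $1$.
\end{theorem}

\begin{proof}
Among $N$ points there are $(N-1)!/(N-m)!$ cycles of length $m$ through a given one. So for $M:=m_1+\dots+m_b\le n$,
\[
 \Pb[L_1=m_1,\dots,L_b=m_b]=\frac{h_{n-M}}{h_n}\prod_{j=1}^b\frac{\theta_{m_j}}{n-m_1-\dots-m_{j-1}}.
\]
Fix $x_1,\dots,x_b>0$ and let $sm_j\le x_j$ for all $j$. Then $M\ll n/\lambda$, and Corollary~\ref{cor} gives $h_{n-M}/h_n=\langle t^M\rangle=e^{-sM}(1+O(\lambda^{-1/2}))$. Summing over the $m_j$, we obtain
\[
 \Pb[sL_j\le x_j\text{ for all }j\le b]=(1+o(1))\prod_j\nu([0,x_j])\to\prod_j(1-e^{-x_j}).
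\]
Since $s\sim r^k/n$, the theorem follows.
\end{proof}

\section{Limit shape and fluctuations}\label{sec:shape}

The boundary of the Young diagram of $\sigma$ is $w_n(x):=\sum_{m\ge x}C_m$. As in \cite{RZ}, put
\[
 \bar n:=r^k,\qquad n^*:=n/r^k,\qquad w_\infty(x):=\int_x^\infty e^{-u}\,\frac{du}{u}.
\]
The paths of $w_n$ are left-continuous, so we use the Skorokhod topology with time reversed.

\begin{theorem}\label{thm:shape}
Let $k\ge1$ and $0<a<a'<\infty$.
\begin{enumerate}
\item We have $\sup_{x\ge a}|w_n(xn^*)/\bar n-w_\infty(x)|\to0$ in probability.
\item There are deterministic $z_n(x)$, which are $O(1/\log n)$ uniformly for $x\ge a$, such that
\[
 \widetilde w_n(x):=\frac{w_n(xn^*)-\bar n\,(w_\infty(x)+z_n(x))}{\sqrt{\bar n}}
\]
converges weakly on $[a,a']$ to a continuous centred Gaussian process with covariance $w_\infty(\max(x,x'))-e^{-x-x'}$.
\end{enumerate}
\end{theorem}

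\begin{remark}
In \cite[Theorems~4.1, 4.3 and~4.4]{RZ} the exponential term carries a plus sign. The computation there omits the effect of moving the saddle point on the sum over the long cycles. The minus sign reflects the constraint $\sum mC_m=n$.
\end{remark}

\begin{proof}
Define $z_n$ by $\bar n(w_\infty(x)+z_n(x))=\sum_{m\ge xn^*}\mu_m$, and let $\kappa:=sn^*=1+O(1/r)$. The sum equals $\lambda\int_{[\kappa x,\infty)}u^{-1}d\nu$, so Lemma~\ref{lem:nu} and integration by parts give $z_n=O(1/r)$. We have
\[
 \widetilde w_n(x)=\sqrt\kappa\,W_n(\kappa x),\qquad W_n(x):=\lambda^{-1/2}\sum_{sm\ge x}(C_m-\mu_m).
\]
As $\kappa\to1$ and $a,a'$ are arbitrary, it is enough to prove (2) for $W_n$. Part (1) then follows from convergence at finitely many points, because $w_n$ is monotone and $w_\infty$ is continuous and vanishes at infinity.

\emph{Finite-dimensional laws.} Let $\psi=\sum_j\tau_j\mathbf 1_{[x_j,\infty)}$ be a finite sum with $\tau_j\in\R$ and $x_j\ge a$. By \eqref{eq:polya2}, $\E\exp(i\sum_j\tau_jW_n(x_j))=\langle f_n\rangle$, where
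\begin{align*}
 \log f_n(t_\xi)={}&\lambda\int\Bigl(e^{i\psi(u)/\sqrt\lambda}-1-\frac{i\psi(u)}{\sqrt\lambda}\Bigr)\frac{d\nu(u)}u\\
 &+\lambda\int\bigl(e^{i\psi(u)/\sqrt\lambda}-1\bigr)\bigl(e^{-iu\xi/\sqrt\lambda}-1\bigr)\frac{d\nu(u)}u.
\end{align*}
The first term is $O(1)$ and the second is $O(\min(|\xi|,\sqrt\lambda))$. So $|f_n(t_\xi)|\ll e^{c_0\min(\xi^2,\lambda)}$. By Lemma~\ref{lem:nu}, the two terms tend to $-\frac12\int\psi^2e^{-u}du/u$ and $\xi\int\psi e^{-u}du$. Corollary~\ref{cor} and dominated convergence now give
\[
 \langle f_n\rangle\to\exp\Bigl(-\frac12\int\psi^2e^{-u}\,\frac{du}u+\frac12\Bigl(\int\psi e^{-u}\,du\Bigr)^2\Bigr).
\]
This is the stated covariance. The limit has a continuous version by Kolmogorov's criterion, since its increments are Gaussian with variance $O(|x-x'|)$.

\emph{Tightness.} We use a fourth moment, as in \cite{Han,CZ,RZ}. For an interval $I=[x,x')\subset[a,a']$ put
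\[
 \Delta_I:=W_n(x)-W_n(x'),\qquad g_I(t):=\sum_{sm\in I}\frac{\theta_m}mt^m,\qquad q_I:=(g_I-g_I(t_0))^2+g_I.
\]
For disjoint $I$ and $J$, differentiating \eqref{eq:polya2} gives $\E[\Delta_I^2\Delta_J^2]=\lambda^{-2}\langle q_Iq_J\rangle$. We have $|g_I(t_\xi)|\le\lambda\nu(I)/a$ and $|g_I(t_\xi)-g_I(t_0)|\le\sqrt\lambda\,|\xi|\,\nu(I)$. Hence $|q_I(t_\xi)|\ll\lambda(1+\xi^2)\nu(I)$, and \eqref{eq:pn} yields
\[
 \E[\Delta_I^2\Delta_J^2]\ll\nu(I)\nu(J).
\]
Under this bound, the maximal inequality \cite[Theorem~10.4]{Bi} states the following. The probability that $\min(|\Delta_I|,|\Delta_J|)\ge\epsilon$ for some adjacent $I,J$ of total length at most $\delta$ is $O(\epsilon^{-4}\sup_x\nu([x,x+2\delta]))$. By Lemma~\ref{lem:nu} this is $O(\epsilon^{-4}(\delta+1/r))$. Together with the convergence of the finite-dimensional laws to those of a continuous process, it implies weak convergence \cite[Theorem~13.3]{Bi}.
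\end{proof}

\section{Poisson approximation in total variation}\label{sec:tv}

Let $1\le b=b(n)\le n$, and let $Z_m$ be independent Poisson variables with means $\mu_m$. Write $\mathbf C=(C_m)_{m\le b}$, and define $\mathbf Y$ and $\mathbf Z$ in the same way.

\begin{theorem}\label{thm:tv}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item If $b=o(n/\log^kn)$, then $\dtv(\mathbf C,\mathbf Z)\to0$.
\item We have $\dtv(\mathbf C,\mathbf Y)\to0$ if and only if $b=o(n/\log^{3k/2}n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) contains \cite[Theorem~5.1]{RZ}, where $b=o(n^c)$ with $c<(3k+3)^{-1/(k+1)}$. The range $b=o(n/\log^kn)$ conjectured there is therefore too large for $\mathbf Y$, but it is valid for $\mathbf Z$. The reduction to a one-dimensional problem below is that of Arratia and Tavar\'e \cite{AT}. Storm and Zeindler \cite{SZ} used it with the variables $Z_m$ for polynomial weights.
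\end{remark}

\begin{proof}
(1) Here $sb\to0$. Put $g_b(t):=\sum_{m\le b}\theta_mt^m/m$ and $T:=\sum_{m\le b}mZ_m$. Comparing coefficients in \eqref{eq:polya} shows that $\Pb[\mathbf C=\mathbf a]=\Pb[\mathbf Z=\mathbf a]\,D(\ell)$, where $\ell=\sum_{m\le b}ma_m$ and
\[
 D(\ell):=\langle f_\ell\rangle,\qquad f_\ell(t):=(t/t_0)^\ell e^{g_b(t_0)-g_b(t)}.
\]
So $\dtv(\mathbf C,\mathbf Z)=\E(1-D(T))_+$, and it suffices to show that $D(T)\to1$ in probability. We have $s^2\operatorname{Var}(T)/\lambda=\int_{[0,sb]}u\,d\nu\ll sb$. By Chebyshev's inequality, it is therefore enough to prove $D(\ell)\to1$ for every sequence $\ell=\ell_n$ with $\eta:=s(\ell-\E T)/\sqrt\lambda\to0$.

Let $A:=e^4$. Taylor's formula gives $\log f_\ell(t_\xi)=-i\eta\xi+O(sb\,\xi^2)$. By Corollary~\ref{cor} and dominated convergence, the range $|\xi|\le A\sqrt\lambda$ contributes $1+o(1)$ to $D(\ell)$.

On the remaining range, $y=\xi/\sqrt\lambda$ satisfies $A\le|y|\le\pi/s$. Since $|p_n(\xi)|\ll|e^{g(t_\xi)-g(t_0)}|$, we have
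\[
 |f_\ell(t_\xi)p_n(\xi)|\ll e^{-V},\qquad V:=\sum_{m>b}\mu_m(1-\cos smy).
\]
The inequality $\mathbf 1_{m>b}\ge1-e^{-Asm}-Asm\mathbf 1_{m\le b}$ gives
\[
 V\ge\bigl[G(s)-G(s+As)\bigr]-\bigl|G(s+isy)-G(s+As+isy)\bigr|-2A\lambda\,\nu([0,sb]).
\]
By \eqref{eq:G}, the first term is $(\log(1+A)+o(1))\lambda$. The second is at most $(1+o(1))\lambda$, because on the horizontal segment of length $As$ between its two arguments we have $As\le|w|\le4$, and so $|P'(-\log w)/w|\le(1+o(1))\lambda/(As)$. The third is $o(\lambda)$ by Lemma~\ref{lem:nu}. Thus $V\ge(3-o(1))\lambda\ge2r$. The range has length $O(\sqrt\lambda\,e^r)$, so it contributes $o(1)$.

(2) The distance $\dtv(\mathbf C,\mathbf Y)$ is nondecreasing in $b$. Hence it suffices to treat $\sqrt n\le b\le n/\log^{3k/2}n$, passing to a subsequence for the necessity. In this range $\dtv(\mathbf C,\mathbf Y)=\dtv(\mathbf Z,\mathbf Y)+o(1)$ by (1). The Hellinger affinity of the two Poisson vectors is
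\[
 \sum_{\mathbf a}\sqrt{\Pb[\mathbf Y=\mathbf a]\,\Pb[\mathbf Z=\mathbf a]}=e^{-H/2},
 \qquad H:=\sum_{m\le b}\frac{\theta_m}m\bigl(1-e^{-sm/2}\bigr)^2,
\]
so that $1-e^{-H/2}\le\dtv(\mathbf Z,\mathbf Y)\le\sqrt{1-e^{-H}}$. Lemma~\ref{lem:nu}, applied with $1/b$ in place of $s$, shows that $\sum_{m\le b}\theta_m$ and $\sum_{b/2\le m\le b}\theta_m$ are both of order $b\log^kb$. Consequently
\[
 H\asymp s^2\sum_{m\le b}m\theta_m\asymp s^2b^2\log^kb\asymp\frac{b^2\log^{3k}n}{n^2},
\]
which tends to $0$ exactly when $b=o(n/\log^{3k/2}n)$.
\end{proof}

\end{document}
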